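\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[T1]{fontenc}

\newcommand{\K}{\mathbb{K}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\vect}{\mathrm{Vect}}
\newcommand{\sqf}{\mathrm{sf}}
\renewcommand{\ker}{\mathrm{Ker}}
\newcommand{\prelie}{\mathbf{PreLie}}
\newcommand{\perm}{\mathbf{Perm}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{notation}{Notations}[section]
\newtheorem{example}{Example}[section]

\title{Subalgebras of free generalized prelie algebras}
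\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear map $\Phi:A\otimes A\longrightarrow A\otimes A$ defines a variety of $\Phi$-prelie algebras. By a theorem of Foissy, typed rooted trees with their grafting products are the free objects of this variety exactly when $(A,\Phi)$ is a linear commutative extended diassociative semigroup ($\ell$CEDS).

We determine when freeness passes to all subalgebras. In characteristic zero, for any $\Phi$ and in any dimension, all subalgebras of a nonzero free $\Phi$-prelie algebra are free if, and only if, $(A,\Phi)$ is an $\ell$CEDS and the kernel of $\Phi$ meets its flip trivially. This contains the Nielsen--Schreier theorem of Dotsenko and Umirbaev for prelie algebras, and settles the question for all matching and family prelie algebras.

We also describe the free algebras for an arbitrary $\Phi$ as enveloping algebra modules, characterize finite-dimensional $\ell$CEDS by a single dimension and prove that their operads are Koszul. Finally, we show that a dual $\ell$CEDS has no nonzero weak special vector.
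\end{abstract}

\noindent\textbf{\textit{AMS classification.}} 17A50, 17D25, 17B01, 18M70, 05C05

\tableofcontents

\section*{Introduction}

Several versions of prelie algebras with many products have been studied in the last years, such as the matching prelie algebras of \cite{FoissyTyped,Zhang} and the family prelie algebras of \cite{Manchon}. Foissy unified them in \cite{Foissy}. The parameter is a vector space $A$ with a linear map $\Phi:A\otimes A\longrightarrow A\otimes A$, written $\Phi(a\otimes b)=\sum a'\rightarrow b'\otimes a''\triangleright b''$. A $\Phi$-prelie algebra has products $\circ_a$, depending linearly on $a\in A$, such that
\begin{align}
\label{EQ1}x\circ_a (y\circ_b z)-\sum (x\circ_{a''\triangleright b''} y)\circ_{a'\rightarrow b'}z&=y\circ_b (x\circ_a z)-\sum (y\circ_{b''\triangleright a''} x)\circ_{b'\rightarrow a'}z.
\end{align}
Their operad is denoted by $\prelie_\Phi$. The main result of that paper, \cite[Theorem 2.2]{Foissy}, concerns explicit grafting products on the space $\g_{A,\calD}$ of rooted trees with edges typed by $A$ and vertices decorated by a set $\calD$. These products satisfy (\ref{EQ1}) for all $\calD$ if, and only if, $(A,\Phi)$ is an $\ell$CEDS, and in this case $\g_{A,\calD}$ is a free $\Phi$-prelie algebra. For $A=\K$ and $\Phi=\id$, this is the theorem of Chapoton and Livernet \cite{ChapotonLivernet}.

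In this classical case, stronger freeness theorems are known. Free prelie algebras are free Lie algebras, by Foissy \cite{FoissyComodules} and Chapoton \cite{Chapoton}; see also \cite{Bergeron}. More recently, Dotsenko and Umirbaev \cite{DU} proved that prelie algebras have the \emph{Nielsen--Schreier property}: every subalgebra of a free algebra is free. Their proof rests on a sufficient condition on Gr\"obner bases, for operads with finitely many generators in each arity. The property was then obtained for prelie products sharing a Lie bracket by Laubie \cite{Laubie}, and for further varieties by Dotsenko and Zhakhayev \cite{DZ}. It does not hold for every $\ell$CEDS: it fails for $A=\K$ and $\Phi=0$.\\

Our aim is to find exactly when Foissy's freeness theorem extends to subalgebras. Let $\tau$ be the flip of $A\otimes A$. We call $(A,\Phi)$ \emph{weakly non-degenerate} if
\[\ker(\Phi)\cap\tau(\ker(\Phi))=(0).\]
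Our main result (Theorem \ref{theomain}) is that, for any space $A$, any linear map $\Phi$ and any nonempty set $\calD$, the following conditions are equivalent:
\begin{enumerate}
\item Every subalgebra of the free $\Phi$-prelie algebra generated by $\calD$ is free.
\item $(A,\Phi)$ is a weakly non-degenerate $\ell$CEDS.
\item For every free $\Phi$-prelie algebra $F$, the natural bracket makes $A\otimes F$ a free Lie algebra.
\end{enumerate}
The theorems of Chapoton and of Dotsenko and Umirbaev are the case $A=\K$, $\Phi=\id$; neither is used in the proof. For an $\ell$CEDS with $\Phi$ bijective, the third condition also follows from \cite[Corollary 2.7]{Foissy} and \cite{Chapoton}. The difficulty lies in the non-bijective maps, whose kernel can have dimension $d(d-1)/2$ when $\dim(A)=d$. For instance, family prelie algebras over a commutative semigroup $\Omega$ have the Nielsen--Schreier property if, and only if, $\Omega$ is separative and the kernel congruences of its translations form a chain (Corollary \ref{corfamily}).

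The first section deals with $\ell$CEDS alone. Its goal is Proposition \ref{propkey}: in the weakly non-degenerate case, the commutative algebra generated by the coefficients of $\Phi$ has enough characters at which $\Phi$ specializes to a map injective on a given finite-dimensional subspace. The use of this algebra goes back to Baaj and Skandalis \cite{Baaj} and Davydov \cite{Davydov}, who work with invertible solutions of the pentagon equation.

In the second section, $\Phi$ is arbitrary. We show that a free $\Phi$-prelie algebra $F$ is always a free module over the largest Lie quotient of $A\otimes F$ (Theorem \ref{theomodule}). This gives a converse to Foissy's theorem which does not refer to any particular product on trees: if $\dim(A)=d$, the equality $\dim(\prelie_\Phi(n))=(nd)^{n-1}$ for a single $n\geqslant 4$ forces the axioms of $\ell$CEDS (Corollary \ref{cordim}). The operad is then Koszul (Corollary \ref{corkoszul}).

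The third section contains the proof of the main theorem. It also shows that a conjecture of Dotsenko and Umirbaev holds for these varieties (Corollary \ref{corDU}). In the last section, we settle for dual $\ell$CEDS the existence problem for weak special vectors, left open in \cite[Section 3.3]{Foissy}.

\begin{notation}
The base field $\K$ has characteristic zero. No space is assumed to be finite-dimensional unless this is stated. For a Lie algebra $\h$ and an $\h$-module $X$, $H_\bullet(\h,X)$ is the homology of the Chevalley--Eilenberg complex $\Lambda^\bullet\h\otimes X$, and $H_\bullet(\h)=H_\bullet(\h,\K)$. We use the following classical facts.
\begin{itemize}
\item (Poincar\'e--Birkhoff--Witt) The symmetrization $S(\h)\longrightarrow U(\h)$ is bijective, and $U(\h)$ is a free module over the enveloping algebra of any Lie subalgebra.
\item (Shirshov--Witt, see \cite[Chapter 2]{Reutenauer}) Subalgebras of free Lie algebras are free.
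\item If $\h$ is free, then $H_2(\h,X)=0$ for any $X$. A positively graded Lie algebra with $H_2(\h)=0$ is free.
\item If $\h$ and $X$ are positively graded and $H_1(\h,X)=0$, then $X$ is the free $U(\h)$-module on any graded complement of $\h\cdot X$.
\end{itemize}
\end{notation}

\section{Weakly non-degenerate extended semigroups}

\subsection{Reformulation of the axioms}

\begin{notation}
For $\Psi\in\End(A\otimes A)$ and $i\neq j$, $\Psi_{ij}$ is the endomorphism of $A^{\otimes n}$ which applies $\Psi$ to the factors $i$ and $j$, in this order. Given $(A,\Phi)$, we put
\[\Theta=\tau\circ\Phi,\qquad\qquad\calK=\ker(\Phi)=\ker(\Theta).\]
\end{notation}

\begin{defi}\cite[Definition 1.8]{Foissy}
Assume that $\Phi_{23}\Phi_{12}\Phi_{23}=\Phi_{12}\tau_{23}\Phi_{12}$. The pair $(A,\Phi)$ is an $\ell$CEDS if moreover $\Phi_{23}\tau_{23}\tau_{12}\Phi_{12}=\tau_{12}\Phi_{12}\Phi_{23}\tau_{23}$. It is a dual $\ell$CEDS if moreover $\Phi_{12}\tau_{12}\tau_{23}\Phi_{23}=\tau_{23}\Phi_{23}\Phi_{12}\tau_{12}$.
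\end{defi}

Many examples are given in \cite{FoissyEAS}. In terms of $\Theta$, the first axiom is the pentagon equation.

\begin{lemma}
$(A,\Phi)$ is an $\ell$CEDS if, and only if,
\begin{align}
\label{EQP}\Theta_{23}\Theta_{12}&=\Theta_{12}\Theta_{13}\Theta_{23},\\
\label{EQC}\Theta_{13}\Theta_{23}&=\Theta_{23}\Theta_{13}.
\end{align}
It is a dual $\ell$CEDS if, and only if, (\ref{EQP}) holds and
\begin{align}
\label{EQD}\Theta_{12}\Theta_{13}&=\Theta_{13}\Theta_{12}.
\end{align}
\end{lemma}

\begin{proof}
Replacing $\Phi$ by $\tau\Theta$ and moving the flips to the left,
\begin{align*}
\Phi_{23}\Phi_{12}\Phi_{23}&=\tau_{23}\tau_{12}\tau_{23}\,\Theta_{12}\Theta_{13}\Theta_{23},&
\Phi_{12}\tau_{23}\Phi_{12}&=\tau_{12}\tau_{23}\tau_{12}\,\Theta_{23}\Theta_{12}.
\end{align*}
The two products of flips are equal, so the first axiom is (\ref{EQP}). The two others become $\Theta_{32}\Theta_{12}=\Theta_{12}\Theta_{32}$ and $\Theta_{21}\Theta_{23}=\Theta_{23}\Theta_{21}$, which are (\ref{EQC}) and (\ref{EQD}) up to a renumbering of the factors.
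\end{proof}

\subsection{Definition and examples}

\begin{defi}
We shall say that $(A,\Phi)$ is weakly non-degenerate if $\calK\cap\tau(\calK)=(0)$.
\end{defi}

As $\calK\cap\tau(\calK)$ is stable under $\tau$, this means that $\Phi$ is injective both on symmetric and on antisymmetric tensors. In particular, $\dim(\calK)\leqslant d(d-1)/2$ if $\dim(A)=d$.

\begin{example}
1. If $\Phi$ is injective, then $(A,\Phi)$ is weakly non-degenerate. This covers $\Phi=\tau$, which defines matching prelie algebras.

2. Let $\preceq$ be a transitive relation on a set $\Omega$. On $A=\K\Omega$, put $\Theta(\alpha\otimes\beta)=\alpha\otimes\beta$ if $\alpha\preceq\beta$, and $0$ otherwise. As $\Theta$ is diagonal, (\ref{EQC}) holds, and (\ref{EQP}) is the transitivity of $\preceq$. This $\ell$CEDS is weakly non-degenerate if, and only if, $\preceq$ is a total preorder. For a total order on $d$ elements, $\dim(\calK)=d(d-1)/2$.
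\end{example}

Family prelie algebras over a commutative semigroup $\Omega$ correspond to the $\ell$CEDS given by $A=\K\Omega$ and $\Theta(\alpha\otimes\beta)=\alpha\otimes\alpha\beta$. For $\alpha\in\Omega$, we write $\beta\sim_\alpha\gamma$ if $\alpha\beta=\alpha\gamma$.

\begin{prop}\label{propfamily}
The $\ell$CEDS of a commutative semigroup $\Omega$ is weakly non-degenerate if, and only if, the two following conditions hold:
\begin{enumerate}
\item $\Omega$ is separative: if $\alpha^2=\alpha\beta=\beta^2$, then $\alpha=\beta$.
\item The relations $\sim_\alpha$, with $\alpha\in\Omega$, are totally ordered by inclusion.
\end{enumerate}
\end{prop}

\begin{proof}
$\Longrightarrow$. If $\alpha^2=\alpha\beta=\beta^2$, the symmetric tensor $(\alpha-\beta)\otimes(\alpha-\beta)$ is in $\calK$, so $\alpha=\beta$. If $\sim_\alpha$ and $\sim_\beta$ are not comparable, there exist $u,v\in\K\Omega$ with $\alpha u=\beta v=0$, $\beta u\neq0$ and $\alpha v\neq 0$. Then $\beta u\otimes\alpha v$ is a nonzero element of $\calK\cap\tau(\calK)$.

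$\Longleftarrow$. Let $\xi=\sum\xi_{\alpha,\beta}\,\alpha\otimes\beta$ be a nonzero element of $\calK$, with $\tau(\xi)=\pm\xi$. Let $X$ be the finite set of indices of its nonzero rows, which is also the set of indices of its nonzero columns. Choose $\alpha\in X$ with $\sim_\alpha$ smallest. As $\sum_\beta\xi_{\alpha,\beta}\,\alpha\beta=0$, there exist $\beta\neq\gamma$ in $X$ with $\beta\sim_\alpha\gamma$. Then $\beta\sim_\beta\gamma$ and $\beta\sim_\gamma\gamma$, so $\beta^2=\beta\gamma=\gamma^2$. This contradicts the first condition.
\end{proof}

\subsection{The algebra of coefficients}

In this paragraph, $(A,\Phi)$ is an $\ell$CEDS.

\begin{notation}
For $a\in A$ and $f\in A^*$, we define $y_{a,f}\in\End(A)$ by
\[y_{a,f}(b)=(f\otimes\id)\circ\Theta(a\otimes b).\]
By (\ref{EQC}), these maps commute. We denote by $B$ the commutative unital algebra they generate.

Let $m\geqslant 1$ and $\mathbf f=(f_1,\ldots,f_m)\in(A^*)^m$. We put $y_{a_1\otimes\ldots\otimes a_m,\mathbf f}=y_{a_1,f_1}\ldots y_{a_m,f_m}$, and define $y_{w,\mathbf f}$ for any $w\in A^{\otimes m}$ by linearity. For a subspace $W$ of $A^{\otimes m}$, $I_W$ is the ideal of $B$ generated by all the $y_{w,\mathbf f}$ with $w\in W$. In particular, if $N\subseteq A$ and $\Lambda^mN$ is seen as a space of antisymmetric tensors, then $I_{\Lambda^mN}$ is generated by the determinants $\det(y_{a_j,f_i})_{1\leqslant i,j\leqslant m}$, with $a_j\in N$ and $f_i\in A^*$.
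\end{notation}

\begin{lemma}\label{lemcoef}
Let $W$ be a subspace of $A^{\otimes m}$, with $m\geqslant1$.
\begin{enumerate}
\item If $\sum_j a_j\otimes b_j\in\calK$, then $\sum_j y_{a_j,f}(c)\otimes b_j\in\calK$ for any $c\in A$ and $f\in A^*$.
\item If $c\in A$ and $I_Wc=(0)$, then $I_WA\otimes c\subseteq\calK$.
\item Assume that $(A,\Phi)$ is weakly non-degenerate. If $M$ is a $B$-submodule of $A$ killed by a power of $I_W$, then $I_WM=(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The tensor $\zeta=\sum a_j\otimes c\otimes b_j$ is killed by $\Theta_{13}$. By (\ref{EQP}) and (\ref{EQC}),
\[\Theta_{23}\Theta_{12}(\zeta)=\Theta_{12}\Theta_{23}\Theta_{13}(\zeta)=0.\]
It remains to apply $f$ to the first factor.

2. We work in $A^{\otimes(m+2)}$, with $p=m+1$ and $q=m+2$. Put $X_p=\Theta_{1p}\ldots\Theta_{mp}$ and $X_q=\Theta_{1q}\ldots\Theta_{mq}$. By (\ref{EQP}), $\Theta_{pq}\Theta_{ip}=\Theta_{ip}\Theta_{iq}\Theta_{pq}$ for $i\leqslant m$. Moreover, $\Theta_{iq}$ commutes with $\Theta_{jp}$ if $i\neq j$, and with $\Theta_{pq}$ by (\ref{EQC}). Hence,
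\[\Theta_{pq}X_p=X_pX_q\Theta_{pq}=X_p\Theta_{pq}X_q.\]
Let $w\in W$ and $b\in A$. As $I_Wc=(0)$, $X_q(w\otimes b\otimes c)=0$, so $\Theta_{pq}X_p(w\otimes b\otimes c)=0$. Applying $f_1\otimes\ldots\otimes f_m$ to the first $m$ factors, we obtain $y_{w,\mathbf f}(b)\otimes c\in\calK$. The vectors $y_{w,\mathbf f}(b)$ span $I_WA$.

3. Let $k\geqslant1$ be minimal such that $I_W^kM=(0)$. If $k\geqslant2$, choose a nonzero $c\in I_W^{k-1}M$. Then $c\in I_WA$ and $I_Wc=(0)$, so the symmetric tensor $c\otimes c$ is in $\calK$ by the second point. This is a contradiction.
\end{proof}

\begin{prop}\label{propkey}
Let $(A,\Phi)$ be a weakly non-degenerate $\ell$CEDS. Assume that $\K$ is algebraically closed, of cardinality greater than $\aleph_0$ and than $\dim(A)$. Let $N$ be a nonzero finite-dimensional subspace of $A$. There exist a subspace $M$ of $A$ containing $N$, a linear form $\varphi$ on $M$ and a map $t\in\End(A)$ such that:
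\begin{enumerate}
\item $t$ is injective on $N$, and $\varphi$ is nonzero on $N$.
\item $\Theta(A\otimes M)\subseteq A\otimes M$, and $(\id\otimes\varphi)\circ\Theta(a\otimes b)=\varphi(b)t(a)$ for any $a\in A$, $b\in M$.
\item $(\id\otimes t)\circ\Theta=\Theta\circ(t\otimes t)$.
\end{enumerate}
\end{prop}

\begin{proof}
We put $M=BN$. As $M$ is stable under all the $y_{a,f}$, $\Theta(A\otimes M)\subseteq A\otimes M$. Let $R$ be the image of $B$ in $\End(M)$. We call \emph{character} an algebra morphism $R\longrightarrow\K$, and also see it as a map defined on $B$.\\

\textit{First step.} Let us prove that an element of $R$ killed by all the characters is nilpotent. By commutativity, an element of $R$ which vanishes on $N$ is zero. So $R$ embeds in $M^{\dim(N)}$, and $\dim(R)<|\K|$. If $x\in R$ is not nilpotent, $R[x^{-1}]$ has a quotient field $L$, and $\dim(L)<|\K|$. If $L$ contained a transcendental element $z$, the elements $(z-\lambda)^{-1}$, $\lambda\in\K$, would be linearly independent. So $L=\K$, which gives a character not vanishing on $x$. In particular, characters exist.\\

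\textit{Second step.} Let $a\in A$. Choose linearly independent vectors $e_1,\ldots,e_p$ such that $\Theta(a\otimes N)\subseteq\vect(e_1,\ldots,e_p)\otimes A$, and forms $e_i^*$ such that $e_i^*(e_j)=\delta_{i,j}$. For any $f\in A^*$,
\begin{align}
\label{EQfin}y_{a,f}=\sum_{i=1}^pf(e_i)\,y_{a,e_i^*}\quad\mbox{in }R,
\end{align}
since both sides agree on $N$. For a character $\chi$, we put $t_\chi(a)=\sum\chi(y_{a,e_i^*})e_i$. Then
\begin{align}
\label{EQt}f(t_\chi(a))=\chi(y_{a,f})\quad\mbox{for any }f\in A^*.
\end{align}
This characterizes $t_\chi(a)$, so $t_\chi$ is a well-defined endomorphism of $A$. We claim that, for a finite-dimensional subspace $W$ of $A^{\otimes m}$, $m\geqslant 1$,
\begin{align}
\label{EQnull}t_\chi^{\otimes m}(W)=(0)\mbox{ for any character }\chi\quad\Longrightarrow\quad I_WM=(0).
\end{align}
Indeed, by (\ref{EQfin}) the image of $I_W$ in $R$ is finitely generated. By (\ref{EQt}) and the first step, its generators are nilpotent. So a power of $I_W$ kills $M$, and Lemma \ref{lemcoef}.3 applies.\\

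\textit{Third step.} Denote by $r(\chi)$ the rank of the restriction of $t_\chi$ to $N$. Let $\chi,\psi$ be two characters and $a\in N$, with $t_\chi(a)=0$ and $t_\psi(a)\neq0$. Put $r=r(\chi)$, and let $M'$ be a subspace of $M$ killed by $I_{\Lambda^{r+1}N}$. Let us prove that there exists $z\in B\otimes B$ such that
\[z(A\otimes M')\subseteq\calK,\qquad\qquad(\psi\otimes\chi)(z)\neq0.\]
Put $a_0=a$, and choose $a_1,\ldots,a_r\in N$ and $f_1,\ldots,f_r\in A^*$ with $f_i(t_\chi(a_j))=\delta_{i,j}$. Consider the matrix $(y_{a_j,f_i})$, with $1\leqslant i\leqslant r$ and $0\leqslant j\leqslant r$. Let $D_j\in B$ be $(-1)^j$ times the minor obtained by deleting the column $j$; if $r=0$, $D_0=1$. By (\ref{EQt}), $\chi(D_0)=1$ and $\chi(D_j)=0$ for $j\geqslant 1$.

For any $f\in A^*$, $\sum_jy_{a_j,f}D_j$ is the expansion of a determinant of size $r+1$, so belongs to $I_{\Lambda^{r+1}N}$. Therefore, $\sum_ja_j\otimes D_jb\in\calK$ for any $b\in M'$. We now choose $f$ such that $f(t_\psi(a))\neq0$ and put
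\[z=\sum_{j=0}^ry_{a_j,f}\otimes D_j.\]
By Lemma \ref{lemcoef}.1, $z(A\otimes M')\subseteq\calK$. Moreover, $(\psi\otimes\chi)(z)=f(t_\psi(a))\neq0$.\\

\textit{Fourth step.} Let $\chi$ be a character such that $r=r(\chi)$ is maximal. Let us prove that $t_\chi$ is injective on $N$. Otherwise, choose a nonzero $a\in N$ with $t_\chi(a)=0$. As $a\otimes a\notin\calK$, the ideal $I_{\K a}$ does not kill $a\in M$. By (\ref{EQnull}), there are characters $\psi$ with $t_\psi(a)\neq0$. Among them, we choose one such that $s=r(\psi)$ is maximal, and we choose $y=y_{a,f}$ with $\psi(y)\neq0$.

There exists $a'\in N$ with $t_\psi(a')=0$ and $t_\chi(a')\neq0$: if not, $N\cap\ker(t_\psi)$ would be strictly contained in $N\cap\ker(t_\chi)$, and $s>r$. By the maximality of $r$ and $s$, (\ref{EQnull}) applies to $W=\Lambda^{r+1}N$ and to $W=a\otimes\Lambda^{s+1}N$. Hence,
\[I_{\Lambda^{r+1}N}\,M=(0),\qquad\qquad I_{\Lambda^{s+1}N}\,yM=(0).\]
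We apply the third step to $(\chi,\psi,a,M)$ and to $(\psi,\chi,a',yM)$, and flip the second result. This gives $z,z'\in B\otimes B$, none of them killed by $\psi\otimes\chi$, such that
\[z(A\otimes M)\subseteq\calK,\qquad\qquad z'(yM\otimes A)\subseteq\tau(\calK).\]
As $B\otimes B$ is commutative, $u=zz'(y\otimes1)$ sends $M\otimes M$ to $\calK\cap\tau(\calK)=(0)$. Since $R\otimes R$ embeds in $\End(M\otimes M)$, the image of $u$ in $R\otimes R$ is zero. But $(\psi\otimes\chi)(u)\neq0$: this is a contradiction.\\

\textit{Last step.} We put $t=t_\chi$ and $\mathfrak m=\ker(\chi)\subseteq R$. The $R$-module $M$ is finitely generated and faithful, so $\mathfrak mM\neq M$ by Nakayama's lemma. Let $\varphi$ be a nonzero linear form on $M$ which vanishes on $\mathfrak mM$. Then $\varphi(xb)=\chi(x)\varphi(b)$ for any $x\in B$ and $b\in M$. As $M=BN$, $\varphi$ is nonzero on $N$. Taking $x=y_{a,f}$ and using (\ref{EQt}), we obtain the second point.

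Finally, choose $c\in M$ with $\varphi(c)=1$. We evaluate (\ref{EQP}) on $a\otimes b\otimes c$ and apply $\varphi$ to the last factor. By the second point, the left side gives $(\id\otimes t)\circ\Theta(a\otimes b)$ and the right side gives $\Theta(t(a)\otimes t(b))$.
\end{proof}

\section{Free generalized prelie algebras}

In this section, $\Phi$ is an arbitrary linear map. We denote by $F(\calD)$ the free $\Phi$-prelie algebra generated by a set $\calD$. It is multigraded by the degrees in the elements of $\calD$.

\subsection{The associated Lie algebra}

Let $H$ be a $\Phi$-prelie algebra. As in \cite[Proposition 2.4]{Foissy}, we give $A\otimes H$ the product
\[(a\otimes x)\bullet(b\otimes y)=\sum(a'\rightarrow b')\otimes x\circ_{a''\triangleright b''}y,\]
and we put $[u,v]=u\bullet v-v\bullet u$. With the notation $(a\otimes x)\cdot z=x\circ_az$, (\ref{EQ1}) becomes
\begin{align}
\label{EQmod}u\cdot(v\cdot z)-v\cdot(u\cdot z)=[u,v]\cdot z,\qquad u,v\in A\otimes H,\ z\in H.
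\end{align}

\begin{defi}
We denote by $\LL(H)$ the quotient of $(A\otimes H,[-,-])$ by the ideal generated by the Jacobiators $[u,[v,w]]+[v,[w,u]]+[w,[u,v]]$.
\end{defi}

This is a Lie algebra. By (\ref{EQmod}), $u\mapsto(z\mapsto u\cdot z)$ is a morphism of brackets from $A\otimes H$ to the Lie algebra $\End(H)$. So the Jacobiators act by zero, and $H$ is an $\LL(H)$-module.

\begin{notation}
We denote by $J:A^{\otimes3}\longrightarrow A\otimes F(\{x_1,x_2,x_3\})$ the linear map sending $a_1\otimes a_2\otimes a_3$ to the Jacobiator of $a_1\otimes x_1$, $a_2\otimes x_2$, $a_3\otimes x_3$.
\end{notation}

The next lemma is a variant of \cite[Proposition 2.4]{Foissy}, where the prelie identity for $\bullet$ is considered instead of the Jacobi identity.

\begin{lemma}\label{lemjacobi}
$J=0$ if, and only if, $(A,\Phi)$ is an $\ell$CEDS. If so, $\LL(H)=A\otimes H$ for any $\Phi$-prelie algebra $H$.
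\end{lemma}

\begin{proof}
Let $\xi=a_1\otimes a_2\otimes a_3$ and $u_i=a_i\otimes x_i$. For $\{i,j,k\}=\{1,2,3\}$, we define linear maps on $A^{\otimes 3}$ by
\begin{align*}
R_{ijk}(\xi)&=a_k\otimes x_i\circ_{a_i}(x_j\circ_{a_j}x_k),&L_{ijk}(\xi)&=a_k\otimes(x_i\circ_{a_i}x_j)\circ_{a_j}x_k.
\end{align*}
By (\ref{EQ1}), the map $C_k=R_{ijk}-L_{ijk}\Theta_{ij}$ does not change when $i$ and $j$ are exchanged. These are all the relations in multidegree $(1,1,1)$, and they express $R_{jik}$, for $i<j$, in terms of $R_{ijk}$, $L_{ijk}$ and $L_{jik}$. Consequently, the three maps $C_k$ and the six maps $L_{ijk}$ are injective and their images are in direct sum. By definition of $\bullet$,
\begin{align*}
u_i\bullet(u_j\bullet u_k)-(u_i\bullet u_j)\bullet u_k&=R_{ijk}\Theta_{ik}\Theta_{jk}(\xi)-L_{ijk}\Theta_{jk}\Theta_{ij}(\xi)\\
&=C_k\Theta_{ik}\Theta_{jk}(\xi)+L_{ijk}(\Theta_{ij}\Theta_{ik}\Theta_{jk}-\Theta_{jk}\Theta_{ij})(\xi).
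\end{align*}
The Jacobiator is the alternating sum of these six associators. If $\varepsilon_{ijk}$ is the sign of the permutation $(i,j,k)$, we obtain
\[J=\sum_{\varepsilon_{ijk}=1}C_k(\Theta_{ik}\Theta_{jk}-\Theta_{jk}\Theta_{ik})+\sum_{(i,j,k)}\varepsilon_{ijk}L_{ijk}(\Theta_{ij}\Theta_{ik}\Theta_{jk}-\Theta_{jk}\Theta_{ij}).\]
So $J=0$ if, and only if, (\ref{EQP}) and (\ref{EQC}) hold. The last assertion is obtained by specializing $x_1,x_2,x_3$ in $H$.
\end{proof}

\subsection{Free algebras as free modules}

For classical prelie algebras, the following result is due to Agrachev and Gamkrelidze \cite{Agrachev} and to Chapoton and Livernet \cite{ChapotonLivernet}, whose argument we adapt.

\begin{theo}\label{theomodule}
Let $F=F(\calD)$ and $V=\K\calD$. For any $\Phi$, the action map $\mu:U(\LL(F))\otimes V\longrightarrow F$ is an isomorphism of $\LL(F)$-modules.
\end{theo}

\begin{proof}
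On the free module $G=U(\LL(F))\otimes V$, we define products by $g\circ_ah=(a\otimes\mu(g))\cdot h$. As $\mu$ is a module morphism, $\mu(g\circ_ah)=\mu(g)\circ_a\mu(h)$. Therefore, for $g,h,k\in G$,
\begin{align*}
g\circ_a(h\circ_bk)-h\circ_b(g\circ_ak)&=[a\otimes\mu(g),b\otimes\mu(h)]\cdot k\\
&=\sum(g\circ_{a''\triangleright b''}h)\circ_{a'\rightarrow b'}k-\sum(h\circ_{b''\triangleright a''}g)\circ_{b'\rightarrow a'}k.
\end{align*}
So $G$ is a $\Phi$-prelie algebra and $\mu$ is an algebra morphism. Let $s:F\longrightarrow G$ be the algebra morphism sending $x\in\calD$ to $1\otimes x$. Then $\mu\circ s=\id_F$. For any $x,y\in F$,
\[s(x\circ_ay)=(a\otimes\mu(s(x)))\cdot s(y)=(a\otimes x)\cdot s(y),\]
so $s$ is a module morphism. Then $s\circ\mu$ is a module endomorphism of $G$ which fixes $1\otimes V$, so $s\circ\mu=\id_G$.
\end{proof}

\subsection{Comparison with rooted trees}

Let $\g_{A,\calD}$ be the space of $A$-typed and $\calD$-decorated rooted trees, which are linear in the type of each edge. We only use it as a graded vector space. As in \cite{Foissy}, $B_x(a_1T_1,\ldots,a_kT_k)$ is the tree whose root is decorated by $x$ and is joined to the root of each $T_i$ by an edge of type $a_i$. This identifies $\g_{A,\calD}$ with $S(A\otimes\g_{A,\calD})\otimes\K\calD$. We inductively define a multigraded map $\pi:\g_{A,\calD}\longrightarrow F(\calD)$ by
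\[\pi(B_x(a_1T_1,\ldots,a_kT_k))=\frac1{k!}\sum_{\sigma\in\mathfrak S_k}\pi(T_{\sigma(1)})\circ_{a_{\sigma(1)}}\Big(\ldots\big(\pi(T_{\sigma(k)})\circ_{a_{\sigma(k)}}x\big)\ldots\Big).\]

\begin{prop}\label{proptrees}
\begin{enumerate}
\item The map $\pi$ is surjective, and is bijective in degrees $\leqslant3$.
\item If $(A,\Phi)$ is an $\ell$CEDS, then $\pi$ is bijective.
\item If $(A,\Phi)$ is not an $\ell$CEDS and $\calD=\{x_1,\ldots,x_n\}$, with $n\geqslant4$, then $\pi$ is not injective in multidegree $(1,\ldots,1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $F=F(\calD)$. Let $q:A\otimes F\longrightarrow\LL(F)$ be the projection and $\pi'=q\circ(\id\otimes\pi)$. Then $\pi$ is the composition of
\[S(\pi')\otimes\id:S(A\otimes\g_{A,\calD})\otimes\K\calD\longrightarrow S(\LL(F))\otimes\K\calD\]
with the symmetrization and with $\mu$, which are bijective. In degree $n$, it only involves $\pi'$ in degrees $<n$. By induction, $\pi$ is surjective, and it is bijective in degrees $\leqslant n$ as soon as $q$ is bijective in degrees $<n$. The map $q$ is always bijective in degrees $\leqslant2$, and by Lemma \ref{lemjacobi} it is bijective for an $\ell$CEDS. This proves the first two points.

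The kernel of $q$ in the multidegree of $x_1x_2x_3$ is the image of $J$. If $(A,\Phi)$ is not an $\ell$CEDS, there is therefore a nonzero $w\in\ker(\pi')$ of this multidegree. For any nonzero $a\in A$, $w(a\otimes x_4)\ldots(a\otimes x_{n-1})\otimes x_n$ is a nonzero element of $\ker(\pi)$.
\end{proof}

\begin{cor}\label{cordim}
Assume that $\dim(A)=d$ is finite. Then $\dim(\prelie_\Phi(n))\leqslant(nd)^{n-1}$ for any $n\geqslant1$, and
\[\dim(\prelie_\Phi(4))=64d^3-4\,\mathrm{rank}(J).\]
For any fixed $n\geqslant4$, $\dim(\prelie_\Phi(n))=(nd)^{n-1}$ if, and only if, $(A,\Phi)$ is an $\ell$CEDS.
\end{cor}

\begin{proof}
By Cayley's formula, the multilinear part of $\g_{A,\{x_1,\ldots,x_n\}}$ has dimension $(nd)^{n-1}$, and we apply Proposition \ref{proptrees}. For $n=4$, as $\pi'$ is bijective in degrees $\leqslant 2$, the multilinear part of $\ker(\pi)$ consists of one copy of the image of $J$ for each of the four choices of the root.
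\end{proof}

The proof of the Koszul property of $\prelie$ given in \cite{ChapotonLivernet} now extends as well.

\begin{cor}\label{corkoszul}
If $(A,\Phi)$ is a finite-dimensional $\ell$CEDS, the operad $\mathcal P=\prelie_\Phi$ is Koszul. So is its dual $\perm_{\Phi^*}$, described in \cite[Proposition 3.2]{Foissy}.
\end{cor}

\begin{proof}
Let $\mathcal C_k$ be the $\mathfrak S$-module, concentrated in arity $k+1$, whose Schur functor is $H\mapsto\Lambda^k(A\otimes H)\otimes H$. The Chevalley--Eilenberg complex of $A\otimes H$ with coefficients in $H$ is natural in the $\Phi$-prelie algebra $H$. Applied to free algebras, it defines a complex $\mathcal C_\bullet\circ\mathcal P$ of free right $\mathcal P$-modules. By Theorem \ref{theomodule}, this is a resolution of the unit module $\mathrm I$. By \cite{Fresse}, the homology of the reduced bar construction of $\mathcal P$ is obtained by applying $-\circ_{\mathcal P}\mathrm I$ to any such resolution. In degree $k$, it is therefore concentrated in arity $k+1$, which means that $\mathcal P$ is Koszul.
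\end{proof}

\section{Subalgebras of free algebras}

\subsection{The main theorem}

\begin{theo}\label{theomain}
Let $A$ be a vector space, $\Phi:A\otimes A\longrightarrow A\otimes A$ be a linear map and $\calD$ be a nonempty set. The following conditions are equivalent:
\begin{enumerate}
\item Every subalgebra of $F(\calD)$ is a free $\Phi$-prelie algebra.
\item $(A,\Phi)$ is an $\ell$CEDS and $\ker(\Phi)\cap\tau(\ker(\Phi))=(0)$.
\item For any free $\Phi$-prelie algebra $F$, $(A\otimes F,[-,-])$ is a free Lie algebra.
\end{enumerate}
\end{theo}

The implications $1\Longrightarrow2$, $2\Longrightarrow3$ and $3\Longrightarrow1$ are proved in the next three paragraphs. If $A=(0)$ the three conditions hold, so we assume that $A\neq(0)$.

\subsection{Non-free subalgebras}

For a $\Phi$-prelie algebra $H$, we denote by $H^2$ the span of all the products $x\circ_ay$, with $x,y\in H$ and $a\in A$.

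\begin{lemma}\label{lemquad}
Let $H$ be a free $\Phi$-prelie algebra and $E$ be a subspace of $H$ with $E\cap H^2=(0)$. The map $A\otimes E\otimes E\longrightarrow H$ sending $a\otimes x\otimes y$ to $x\circ_ay$ is injective.
\end{lemma}

\begin{proof}
We grade $H$ with its free generators in degree $1$. The projection of $E$ on $H_1$ is injective. As the relations (\ref{EQ1}) have degree $3$, $H_2\cong A\otimes H_1\otimes H_1$. So the map is already injective after projection on $H_2$.
\end{proof}

\begin{proof}[Proof of $1\Longrightarrow2$]
If a subalgebra $H$ is generated by a subspace $E$ of a homogeneous component of a free algebra, then $H=E\oplus H^2$; so, if $H$ is free, its rank is $\dim(E)$. By Proposition \ref{proptrees}, the component of degree $3$ of $F(\calD)$ has dimension at least $2$. It generates a free subalgebra of rank at least $2$, whose own component of degree $2$ generates a free subalgebra of rank at least $4$. Hence $F(\calD)$ contains a copy of $F=F(\{x_1,x_2,x_3\})$, and all the subalgebras of $F$ are free.

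Assume that $J(\xi)\neq0$ for some $\xi\in A^{\otimes 3}$. Let $E$ be the component of multidegree $(1,1,1)$ of $F$, and $H$ the subalgebra it generates. Then $J(\xi)\in A\otimes E$, and $J(\xi)\cdot z=0$ for any $z\in E$, since Jacobiators act by zero. This contradicts Lemma \ref{lemquad}. By Lemma \ref{lemjacobi}, $(A,\Phi)$ is an $\ell$CEDS.

Let now $\sum a_i\otimes b_i\in\calK\cap\tau(\calK)$. By (\ref{EQ1}),
\[\sum_i x_1\circ_{a_i}(x_2\circ_{b_i}x_3)-\sum_i x_2\circ_{b_i}(x_1\circ_{a_i}x_3)=0.\]
Let $E$ be the span of $x_1$, $x_2$ and of the elements $x_1\circ_ax_3$ and $x_2\circ_ax_3$, with $a\in A$, and let $H$ be the subalgebra it generates. The total degree in $x_1,x_2$ is $1$ on $E$ and at least $2$ on $H^2$, so $E\cap H^2=(0)$. By Lemma \ref{lemquad}, $\sum a_i\otimes x_1\otimes(x_2\circ_{b_i}x_3)=0$. So $\sum a_i\otimes b_i=0$.
\end{proof}

\subsection{Freeness of the Lie algebra}

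In this paragraph, $(A,\Phi)$ is a weakly non-degenerate $\ell$CEDS.

\begin{notation}
Let $F=F(\{x_1,\ldots,x_n\})$ and $\LL=A\otimes F$, which is a Lie algebra by Lemma \ref{lemjacobi}. Both are $\mathbb N^n$-graded. A multidegree is \emph{square-free} if it belongs to $\{0,1\}^n$. For an $\mathbb N^n$-graded space $X$, $X^\sqf$ is the sum of its components of square-free multidegree. Note that $(X\otimes Y)^\sqf$ only depends on $X^\sqf$ and $Y^\sqf$.

The components of $F$ which are not square-free span an ideal. We denote the quotient by $\overline F$, and put $\overline\LL=A\otimes\overline F$. By Theorem \ref{theomodule}, the $\overline\LL$-module $\overline F$ is the direct sum of the submodules $\overline F_j$ generated by the $x_j$. Moreover:
\begin{itemize}
\item The module morphism $U(\overline\LL)\longrightarrow\overline F_j$ sending $1$ to $x_j$ is bijective in square-free multidegrees.
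\item $\overline F_j$ is concentrated in multidegrees whose $j$-th coordinate is $1$.
\end{itemize}
\end{notation}

\begin{lemma}\label{lemH2}
Assume that $\K$ is as in Proposition \ref{propkey}. For any finite-dimensional multigraded Lie subalgebra $\h$ of $\overline\LL$, $H_2(\h)^\sqf=(0)$.
\end{lemma}

\begin{proof}
We use an induction on $\dim(\h)$, the case $\h=(0)$ being clear. Let $N$ be the smallest subspace of $A$ such that $\h\subseteq N\otimes\overline F$. It is nonzero and finite-dimensional. Let $M$, $\varphi$ and $t$ be given by Proposition \ref{propkey}, and put
\[\sigma=t\otimes\id:\overline\LL\longrightarrow\overline\LL,\qquad\qquad\gamma=\varphi\otimes\id:M\otimes\overline F\longrightarrow\overline F.\]
These maps preserve the multidegree. By the third point of Proposition \ref{propkey}, $\sigma(u\bullet v)=\sigma(u)\bullet\sigma(v)$, so $\sigma$ is a Lie algebra morphism. By the first point, it is injective on $\h$. By the second point, $\overline\LL\bullet(M\otimes\overline F)\subseteq M\otimes\overline F$ and
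\[\gamma(u\bullet v)=\sigma(u)\cdot\gamma(v),\qquad u\in\overline\LL,\ v\in M\otimes\overline F.\]

\textit{First step.} The map $\gamma$ is nonzero on $\h$: otherwise $\h\subseteq(N\cap\ker(\varphi))\otimes\overline F$, which contradicts the minimality of $N$. We choose $j$ such that the component $c:\h\longrightarrow\overline F_j$ of $\gamma_{\mid\h}$ is nonzero. For any $u,v\in\h$,
\[c([u,v])=\sigma(u)\cdot c(v)-\sigma(v)\cdot c(u).\]
So $\frk=\ker(c)$ is a multigraded Lie subalgebra of $\h$, of smaller dimension, and $H_2(\frk)^\sqf=(0)$ by the induction hypothesis. Let $X$ be the space $\overline F_j$, on which $\frk$ acts through $\sigma$. The same formula shows that $c$ induces an exact sequence of multigraded $\frk$-modules
\[0\longrightarrow\h/\frk\longrightarrow X\longrightarrow Y\longrightarrow0,\]
where $Y$ is the cokernel of $c$.\\

\textit{Second step.} Let us prove that $H_1(\frk,\h/\frk)^\sqf=(0)$. As $\sigma$ is injective on $\frk$,
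\[H_1(\frk,X)^\sqf\cong H_1(\sigma(\frk),\overline F_j)^\sqf\cong H_1(\sigma(\frk),U(\overline\LL))^\sqf,\]
which is zero because $U(\overline\LL)$ is a free $U(\sigma(\frk))$-module. The total degree gives a finite filtration of $Y$ whose subquotients $Y'$ are trivial $\frk$-modules. For each of them, $H_2(\frk,Y')^\sqf=(H_2(\frk)\otimes Y')^\sqf=(0)$. So $H_2(\frk,Y)^\sqf=(0)$. We conclude with the exact sequence
\[H_2(\frk,Y)\longrightarrow H_1(\frk,\h/\frk)\longrightarrow H_1(\frk,X).\]

\textit{Last step.} The space $\Lambda^p\h$ has a filtration with subquotients $\Lambda^{p-q}\frk\otimes\Lambda^q(\h/\frk)$. As $\h/\frk$ embeds in $\overline F_j$, those with $q\geqslant2$ have degree at least $2$ in $x_j$, so have no square-free part. We obtain an exact sequence of complexes
\[0\longrightarrow(\Lambda^\bullet\frk)^\sqf\longrightarrow(\Lambda^\bullet\h)^\sqf\longrightarrow(\Lambda^{\bullet-1}\frk\otimes\h/\frk)^\sqf\longrightarrow0,\]
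in which the last differential is, up to a sign, the Chevalley--Eilenberg differential of $\frk$ with coefficients in $\h/\frk$. Hence, the sequence
\[H_2(\frk)^\sqf\longrightarrow H_2(\h)^\sqf\longrightarrow H_1(\frk,\h/\frk)^\sqf\]
is exact. Its two extreme terms are zero.
\end{proof}

\begin{proof}[Proof of $2\Longrightarrow3$]
Let $F$ be a free algebra, with space of generators $V$. The Lie algebra $A\otimes F$ is positively graded, so it is enough to prove that $H_2(A\otimes F)=(0)$. The hypothesis, the free algebras and their homology are compatible with field extensions, so we can assume that $\K$ is as in Proposition \ref{propkey}.

First take the generators $x_1,\ldots,x_n$. In $\overline\LL$, brackets of more than $n$ elements vanish, so any finite subset lies in a finite-dimensional multigraded Lie subalgebra. By Lemma \ref{lemH2}, $H_2(\overline\LL)^\sqf=(0)$. Let $C_\bullet(n)$ be the component of multidegree $(1,\ldots,1)$ of $\Lambda^\bullet\LL$. It is equal to that of $\Lambda^\bullet\overline\LL$, so $H_2(C_\bullet(n))=(0)$.

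For an arbitrary $V$, as the relations (\ref{EQ1}) are multilinear, the complex $\Lambda^\bullet(A\otimes F)$ is
\[\bigoplus_{n\geqslant 0}C_\bullet(n)\otimes_{\mathfrak S_n}V^{\otimes n}.\]
In characteristic zero, the functor $-\otimes_{\mathfrak S_n}V^{\otimes n}$ is exact. So $H_2(A\otimes F)=(0)$.
\end{proof}

\begin{remark}
The hypothesis on the characteristic cannot be removed from this implication. Consider in characteristic $2$ the free prelie algebra on $x,y,z$, still based on rooted trees \cite{DL}, and its Lie algebra $\LL$. The element $D_x=x^2-x\circ x$ of $U(\LL)$ acts on a tree by grafting two leaves $x$ on a same vertex, in all possible ways. Hence $D_xD_y\cdot z=D_yD_x\cdot z$, both being the corolla with root $z$ and leaves $x,x,y,y$. The proof of Theorem \ref{theomodule} is valid in any characteristic, so $D_x$ and $D_y$ commute. But $x$, $y$, $x\circ x$ and $y\circ y$ are linearly independent modulo $[\LL,\LL]$. If $\LL$ were free, they would generate a free associative subalgebra of $U(\LL)$, in which $D_x$ and $D_y$ do not commute.
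\end{remark}

\subsection{Freeness of the subalgebras}

\begin{proof}[Proof of $3\Longrightarrow1$]
By hypothesis $J=0$, so $\LL(H)=A\otimes H$ for any $\Phi$-prelie algebra $H$. Let $H$ be a subalgebra of $F=F(\calD)$.\\

\textit{First step.} We assume that $H$ is graded. Then $\h=A\otimes H$ is a graded Lie subalgebra of $A\otimes F$, so it is free by the Shirshov--Witt theorem. By Theorem \ref{theomodule} and the Poincar\'e--Birkhoff--Witt theorem, $F$ is a free $U(\h)$-module. In the exact sequence
\[H_2(\h,F/H)\longrightarrow H_1(\h,H)\longrightarrow H_1(\h,F),\]
both extreme terms vanish. So, if $W$ is a graded complement of $\h\cdot H$ in $H$, the action map $U(\h)\otimes W\longrightarrow H$ is bijective.

Let $F'$ be the free $\Phi$-prelie algebra on $W$, with the grading induced by that of $W$, and let $\rho:F'\longrightarrow H$ be the morphism extending $\id_W$. By Theorem \ref{theomodule} for $F'$, $\rho$ is identified with
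\[U(\id_A\otimes\rho)\otimes\id_W:U(A\otimes F')\otimes W\longrightarrow U(A\otimes H)\otimes W.\]
As $W$ is positively graded, this map is bijective in degree $n$ as soon as $\rho$ is bijective in degrees $<n$. By induction, $\rho$ is an isomorphism.\\

\textit{Second step.} In the general case, we filter $H$ by the subspaces $H\cap F_{\leqslant n}$. The associated graded algebra $\mathrm{gr}(H)$ is the graded subalgebra of $F$ spanned by the components of highest degree of the elements of $H$. By the first step, it is freely generated by a family $(w_i)$ of homogeneous elements. Choose $h_i\in H$ with highest component $w_i$, and let $\rho:\mathrm{gr}(H)\longrightarrow H$ be the algebra morphism sending $w_i$ to $h_i$. It preserves the filtrations, and the associated graded map is the identity of $\mathrm{gr}(H)$. These filtrations are exhaustive and start from $(0)$, so $\rho$ is bijective and $H$ is free.
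\end{proof}

\subsection{Consequences}

From Theorem \ref{theomain} and Proposition \ref{propfamily}:

\begin{cor}\label{corfamily}
\begin{enumerate}
\item For any set $\Omega$, $\Omega$-matching prelie algebras have the Nielsen--Schreier property.
\item For a commutative semigroup $\Omega$, $\Omega$-family prelie algebras have the Nielsen--Schreier property if, and only if, $\Omega$ is separative and the relations $\sim_\alpha$ are totally ordered by inclusion.
\end{enumerate}
\end{cor}

\begin{example}
The property holds for cancellative commutative semigroups and for totally ordered sets with the product $\min$. For $(\mathbb Z/n\mathbb Z,\times)$, with $n\geqslant2$, it holds if, and only if, $n$ is prime.
\end{example}

\begin{remark}
By a theorem of Lewin \cite[Theorem 4]{Lewin}, in a Nielsen--Schreier variety all the automorphisms of a finitely generated free algebra are tame. So this holds for $\g_{A,\calD}$ when $\calD$ is finite and $(A,\Phi)$ is a finite-dimensional weakly non-degenerate $\ell$CEDS.
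\end{remark}

The universal multiplicative enveloping algebra of $F(\calD)$ is the space $\mathcal U$ of elements of $F(\calD\sqcup\{*\})$ of degree $1$ in $*$, the product $pq$ being the substitution of $q$ for $*$ in $p$. Dotsenko and Umirbaev conjecture that, in characteristic zero, a variety has the Nielsen--Schreier property if, and only if, these algebras are free associative algebras \cite[Conjecture 4.8]{DU}; see also \cite{DZ}.

\begin{cor}\label{corDU}
This conjecture holds for $\Phi$-prelie algebras, for any finite-dimensional $A$ and any $\Phi$.
\end{cor}

\begin{proof}
The Nielsen--Schreier property always implies that the algebras $\mathcal U$ are free, by a theorem of Umirbaev \cite{Umirbaev}. Conversely, assume that $\mathcal U$ is free for $\calD=\{x_1,x_2,x_4\}$, and put $*=x_3$. The algebra $\mathcal U$ is connected for the grading by the degree in $\calD$, and has global dimension at most $1$. So its augmentation ideal is a free graded right module, and the product $\mathcal U_1\otimes\mathcal U\longrightarrow\mathcal U$ is injective.

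If $J(\xi)=\sum e_i\otimes p_i$, the relation $J(\xi)\cdot x_4=0$ reads $\sum(*\circ_{e_i}x_4)\,p_i=0$, so $J(\xi)=0$. If $\sum a_i\otimes b_i\in\calK\cap\tau(\calK)$, then (\ref{EQ1}) gives
\[\sum_i(x_1\circ_{a_i}*)(x_2\circ_{b_i}*)-\sum_i(x_2\circ_{b_i}*)(x_1\circ_{a_i}*)=0,\]
so $\sum a_i\otimes b_i=0$. The second condition of Theorem \ref{theomain} is satisfied.
\end{proof}

\section{Weak special vectors}

A weak special vector of $(A,\Phi)$ is an element $a\in A$ with $\Phi(a\otimes a)+\tau\circ\Phi(a\otimes a)=a\otimes a$. These vectors occur in the classification of the permutative products of $\perm_\Phi$, for a dual $\ell$CEDS $(A,\Phi)$ \cite[Proposition 3.6]{Foissy}. In \cite[Proposition 3.7]{Foissy}, nonzero ones are excluded in dimension $2$ and for examples built on groups and finite semigroups.

\begin{theo}
The only weak special vector of a dual $\ell$CEDS is $0$.
\end{theo}

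\begin{proof}
Let $a$ be a nonzero weak special vector. We define $\Delta:A\longrightarrow A\otimes A$ by $\Delta(b)=\Theta(b\otimes a)$, and put $\delta=\Delta+\tau\circ\Delta$, so that $\delta(a)=a\otimes a$. For any $b\in A$, using (\ref{EQP}),
\begin{align*}
(\Delta\otimes\id)\circ\Delta(b)&=\Theta_{12}\Theta_{13}(b\otimes a\otimes a),\\
(\id\otimes\Delta)\circ\Delta(b)&=\Theta_{23}\Theta_{12}(b\otimes a\otimes a)=\Theta_{12}\Theta_{13}(b\otimes\Delta(a)).
\end{align*}
By (\ref{EQD}), $\Theta_{12}\Theta_{13}$ commutes with $\tau_{23}$. Adding to the second line its image under $\tau_{23}$, we obtain
\begin{align}
\label{EQzin}(\Delta\otimes\id)\circ\Delta=(\id\otimes\delta)\circ\Delta.
\end{align}

Let $N$ be the finite-dimensional space spanned by $a$ and the vectors $(\id\otimes f)\circ\Delta(a)$, with $f\in A^*$. Both $\Delta(a)$ and $\tau\circ\Delta(a)=a\otimes a-\Delta(a)$ are in $N\otimes A$, so $\Delta(a)\in N\otimes N$. Therefore, $(\Delta\otimes\id)\circ\Delta(a)$ belongs to $A\otimes A\otimes N$. By (\ref{EQzin}), it also belongs to $N\otimes A\otimes A$ and is fixed by $\tau_{23}$. So it is in $N^{\otimes3}$, which proves that $\Delta(N)\subseteq N\otimes N$.

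The dual $N^*$ is then a finite-dimensional algebra, with the product $uv=(u\otimes v)\circ\Delta$. By (\ref{EQzin}), it satisfies the Zinbiel identity $(uv)w=u(vw+wv)$. We put $u\star v=uv+vu$. Then
\[(u\star v)\star w=u(v\star w)+v(u\star w)+w(u\star v)\]
is symmetric in $u,v,w$, so $\star$ is commutative and associative. As $(u\star v)(a)=u(a)v(a)$ and $a\neq0$, the finite-dimensional algebra $(N^*,\star)$ is not nilpotent, so has a nonzero idempotent $e$. Then $ee=e/2$, and the Zinbiel identity for $u=v=w=e$ gives $e/4=e/2$. This is a contradiction.
\end{proof}

The proof of \cite[Proposition 3.6]{Foissy} shows that a permutative product of $\perm_\Phi$ is either a generator $\diamond_a$ with $\Phi(a\otimes a)=a\otimes a$, or of the form $\diamond_a+\diamond_a^{op}$ with $a$ a weak special vector. Consequently:

\begin{cor}
For any dual $\ell$CEDS $(A,\Phi)$, the permutative products of $\perm_\Phi$ are exactly the products $\diamond_a$ such that $\Phi(a\otimes a)=a\otimes a$.
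\end{cor}

\end{document}
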